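# Golden-rule decay of the finite-size prethermal plateau in the mass-deformed SYK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of the infinite-temperature prethermal plateau of the complex SYK$_4$+SYK$_2$ model with $N$ sites and relative interaction strength $\lambda$. Dieplinger and Bera proposed $t_{\rm th}\propto 2^{a/\lambda^{2/5}}$. We prove that the lifetime is instead proportional to $\lambda^{-2}$ when $\lambda=N^{-\alpha}$ with $1/6<\alpha<1/2$. The disorder-averaged, time-smoothed density correlator has a plateau of height $1/4N$, which decays according to an explicit scaling function at all kinetic times. The same function governs the mean distance travelled in Fock space. The proof compares the exact operator dynamics with a solvable dynamics on trees.

## I. Introduction

A weak interaction destroys the conservation laws of free fermions slowly, so observables can remain at nonthermal values for a long time. The Sachdev-Ye-Kitaev (SYK) model [2] with added random hopping is a minimal setting for this effect. Its spectrum crosses over from chaotic to integrable statistics [3,5], with Fock-space localization predicted below $\lambda_c\sim N^{-5/2}$, up to a logarithm [4].

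Dieplinger and Bera [1] found a prethermal plateau in this model numerically, for $N\le18$. They assumed that its lifetime depends only on $\lambda$ and reaches the Heisenberg time at $\lambda_c$. This gives $t_{\rm th}\propto2^{a/\lambda^{2/5}}$, which fits their data with $a\approx2.2$.

Fermi's golden rule suggests $\lambda^{-2}$ instead, as is familiar for quantum dots [6]. The mixed SYK model has been studied at $N=\infty$ by perturbation theory [7] and by numerical solution of the Kadanoff-Baym equations, where a quadratic rate was suggested but not established [8]. The plateau, however, has height of order $1/N$ and is absent from the leading large-$N$ solution.

The closest rigorous results concern other models. Erdős, Henheik, Reker and Riabov [9] prove relaxation on the scale $\lambda^{-2}$ when the perturbation is a full Wigner matrix. Madsen, Nam, Spohn and Tran [10] prove golden-rule decay of the two-point function of lattice fermions in dimension $d\ge4$. They treat short kinetic times and take the infinite-volume limit first. For SYK itself, the operator-growth bound of Lucas [11] has an exponent linear in the coupling, which is too large to control times of order $\lambda^{-2}$.

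Here we find the height, lifetime and decay profile of the plateau, with error bounds. This requires resolving a four-fermion correlator to accuracy $o(1/N)$ while $\lambda$ vanishes as a power of $N$.

## II. Model and Method

*Model.* We study the Hamiltonian of Ref. [1] at half filling,
$$\mathcal H=\lambda\sum_{ijkl}J_{ijkl}c_i^\dagger c_j^\dagger c_kc_l+(1-\lambda)\sum_{ij}t_{ij}c_i^\dagger c_j ,$$
with the standard orthogonally invariant Gaussian couplings. Thus $t$ is a GOE matrix with off-diagonal variance $J^2/64N$. The tensor $J_{ijkl}$ is antisymmetric within each index pair and is a GOE matrix on pairs, with off-diagonal variance $J^2/2N^3$.

We measure time in units of $8/[(1-\lambda)J]$ and pass to the eigenbasis of the hopping. This leaves the law of the interaction unchanged and gives
$$H=\sum_a\epsilon_an_a+gV,\qquad V=\frac1{\sqrt{2N^3}}\sum_{abcd}\xi_{ab,cd}\,c_a^\dagger c_b^\dagger c_dc_c,\qquad g=\frac{8\lambda}{1-\lambda}.\tag{1}$$
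The matrix $\xi$ has unit off-diagonal variance. The levels have limiting density $\rho(\epsilon)=\sqrt{4-\epsilon^2}/2\pi$.

Fix $0<\delta<1/2$. Throughout, $N$ is even and sufficiently large, and
$$N^{-1/2+\delta}\le g\le g_0\tag{2}$$
for a small absolute constant $g_0$. Call the spectrum *regular* if
$$\max_a|\epsilon_a|\le3,\qquad \sup_E\Big|\#\{a:\epsilon_a\le E\}-N\!\int_{-\infty}^E\!\rho\,\Big|\le N^{\delta/2}.$$
By eigenvalue rigidity [13, Theorems 2.1 and 2.2], this has probability at least $1-N^{-2}$.

*Observable.* Let $\langle\cdot\rangle$ be the normalized trace at half filling, $\tilde n=n-\frac12$, and $X(t)=e^{-iHt}Xe^{iHt}$. For a site $i$ and an orbital $a$, define
$$C(t)=\mathbb E\langle\tilde n_i(t)\tilde n_i\rangle,\qquad C_a(t)=4\,\mathbb E_\xi\langle\tilde n_a(t)\tilde n_a\rangle .$$
The first average is over all disorder and the second is over $\xi$ only. The function $C$ is the correlator of Ref. [1] without its absolute value.

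Write $x_{ab}=c_a^\dagger c_b+c_b^\dagger c_a$. Then $\tilde n_i=\sum_{a<b}u_au_bx_{ab}+\sum_au_a^2\tilde n_a$, where $u$ is a uniform unit vector independent of $\epsilon$ and $\xi$. We have $\mathbb Eu_a^2u_b^2=(1+2\delta_{ab})/[N(N+2)]$, and $\sum_a\tilde n_a=0$ at half filling. Hence
$$N(N+2)\,C(t)=\mathbb E\Big[\sum_{a<b}\langle x_{ab}(t)x_{ab}\rangle+\frac12\sum_aC_a(t)\Big].\tag{3}$$

*Method.* A commutator with $V$ splits one fermion into three. Iterating gives the familiar tree picture of Refs. [6,12]. Appendix A shows that the trees grow at a rate $O(g^2)$. Appendix B embeds them in the space of disorder-dependent operators and bounds every process they omit. Appendix C shows that these processes affect the correlator by $o(1/N)$. No perturbation series is truncated.

## III. Results

### A. Density-density correlator

Let $\rho^{*3}$ be the threefold convolution of the semicircle, and set
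$$\gamma(\epsilon)=2\pi\rho^{*3}(\epsilon),\qquad \Phi(\tau)=\int_{-2}^2\rho(\epsilon)\,e^{-\gamma(\epsilon)\tau}\,d\epsilon .$$
The rate $\gamma$ is continuous and positive on $[-2,2]$. Thus $\Phi$ decreases strictly from $1$ to $0$, and does so exponentially. Below, $K$ and the constants implied by $\lesssim$ are independent of $N$, $g$ and time.

*Orbital occupations.* We begin with the conserved quantities of the integrable point.

**Theorem 1.** For every regular spectrum, every orbital $a$ and all $t\ge0$,
$$\big|C_a(t)-e^{-\gamma(\epsilon_a)g^2t}\big|\lesssim e^{Kg^2t}\Big(g^2\log\frac1g+N^{-\delta}\Big).$$

This covers every way of sending $g\to0$ within (2), including taking $N\to\infty$ first.

*Prethermal plateau.* The site correlator is harder, because the $N^2$ oscillating terms in (3) must be summed with error $o(N)$.

**Theorem 2.** Let $\chi$ be smooth with compact support in $(0,\infty)$. For all $T\ge2$, with constants depending on $\chi$,
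$$\Big|\int\chi(v)\big[4N\,C(Tv)-\Phi(g^2Tv)\big]dv\Big|\lesssim e^{Kg^2T}\Big(\sqrt g+N^{-\delta}+\frac{N\log N}{T^3}\Big).$$

The last term bounds the tail of the initial dephasing. For $N^{1/3+\delta}\le T\ll g^{-2}$ and $g\to0$, the smoothed correlator therefore has a plateau of height $1/4N$.

*Crossover time scale.* Taking $T=g^{-2}$ gives the decay of the plateau.

**Corollary.** Let $\lambda=N^{-\alpha}$ with $1/6<\alpha<1/2$. Then $4N\,C(\tau/g^2)\to\Phi(\tau)$ as distributions on $\tau\in(0,\infty)$. In the units of $\mathcal H$, the limiting curve falls to a fraction $\vartheta\in(0,1)$ of the plateau height at
$$t_{\rm th}=\frac{(1-\lambda)\,\Phi^{-1}(\vartheta)}{8J\lambda^2}.\tag{4}$$

The lifetime is thus of order $N^{2\alpha}$, whereas the law of Ref. [1] gives $2^{aN^{2\alpha/5}}$.

The data of Ref. [1] could hardly have separated the two laws. On the fitted interval $0.03\le\lambda\le0.1$, the product $\lambda^2\,2^{2.2/\lambda^{2/5}}$ stays between $0.39$ and $0.47$. The fitted curve is therefore within $10\%$ of a pure $\lambda^{-2}$ law.

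### B. Fock space dynamics

Start from a half-filled site-occupation state with occupations $n_i^0$. The Fock-space distance from it is
$$\hat d=\frac12\sum_i|n_i-n_i^0|=\frac N4-\sum_i\tilde n_i^0\,\tilde n_i .$$
Let $\Delta x(t)$ be the disorder-averaged expectation of $\hat d$ at time $t$, minus its equilibrium value $N/4$. This is the second observable of Ref. [1].

By permutation invariance of the ensemble, $\Delta x$ does not depend on the initial configuration. Averaging over configurations gives the exact identity $\Delta x(t)=-N\,C(t)$. In the regime and sense of the Corollary,
$$\Delta x(\tau/g^2)\longrightarrow-\tfrac14\Phi(\tau).$$
On average, the state stalls a quarter of a step short of the equilibrium distance and closes this gap on the time scale (4).

## IV. Discussion and Conclusion

The plateau is a mixture of orbital occupations, each relaxing at its golden-rule rate. Theorem 1 rules out an $N$-independent stretched-exponential lifetime for these occupations. Theorem 2 rules it out for the averaged site correlator and the mean Fock-space distance.

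The results have three limitations.

1. They do not reach $\lambda\lesssim N^{-1/2}$, where the decay width falls below the single-particle level spacing. In particular, they say nothing about $\lambda_c$.
2. Theorem 2 concerns the signed disorder average, smoothed in time. It bounds the absolute-value correlator of Ref. [1] only from below.
3. We define the lifetime by decay to a fixed fraction of the plateau. Ref. [1] uses a threshold near the infinite-time value, and we do not control that final approach.

## Appendix A: Dynamics on trees

Fix a regular spectrum. Write $z=E+i\eta$ and $\hat f(z)=i\int_0^\infty e^{izt}f(t)\,dt$. Let $m_N$ and $m_0$ be the Stieltjes transforms of the empirical and semicircle laws. Integration by parts gives, for $j=0,1$,
$$|m_N^{(j)}(z)-m_0^{(j)}(z)|\lesssim N^{\delta/2-1}\int_{-3}^3\frac{dx}{|x-z|^{2+j}}.\tag{A1}$$
Since $|m_0|\le1$, condition (2) implies $|m_N|\le2$ for $\eta\ge g^2/2$.

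*Definition.* An edge carries an orbital and a sign, $(e,s)$. Starting from a root edge, a tree grows by attaching to a leaf $(e,s)$ a vertex with ordered children $(e_1,-s),(e_2,s),(e_3,s)$. The orbitals are arbitrary.

We take the finite labelled trees as an orthonormal basis and call the number of vertices $\mathcal N$ the *level*. Let $L_0$ multiply a tree by the sum of $s\epsilon_e$ over its leaves. Let $B$ sum over all single attachments with amplitude $N^{-3/2}$. Put
$$L=L_0+gL_1,\qquad L_1=B+B^*.$$
On level $n$ these operators have norm $\lesssim n+1$. Finite-level vectors are therefore analytic, and $L$ is essentially self-adjoint.

Let $\Omega_{a,s}$ be the bare root and $\psi_{a,s}(t)=e^{-iLt}\Omega_{a,s}$. Define $G_a=\langle\Omega_{a,+},\psi_{a,+}\rangle$ and $G=N^{-1}\sum_aG_a$. The amplitude for $s=-$ is $\bar G_a$, because flipping all signs and conjugating by $(-1)^{\mathcal N}$ sends $L$ to $-L$.

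Take $s=+$; the other sign is analogous. Set
$$\Psi_\pm=N^{-1/2}\bigoplus_e\psi_{e,\pm},\qquad\Theta=\Psi_-\otimes\Psi_+\otimes\Psi_+,\qquad S(t)=\langle\Theta(0),\Theta(t)\rangle=|G|^2G.$$
The three subtrees below the first vertex evolve independently, apart from a coupling $g$ between $\Omega_a$ and $\Theta(0)$. The two forms of Duhamel's formula give
$$\psi_a(t)=G_a(t)\Omega_a-ig\int_0^tG_a(t-v)\Theta(v)\,dv,\tag{A2}$$
$$(i\partial_t-\epsilon_a)\psi_a(t)=g\Theta(t)-ig^2\int_0^tS(v)\psi_a(t-v)\,dv.\tag{A3}$$
Projecting (A3) on the root gives the usual melonic equation,
$$\hat G_a=\frac1{\epsilon_a-\zeta},\qquad\hat G=m_N(\zeta),\qquad\zeta=z+g^2\hat S(z).$$
Here $\hat S$ is the Stieltjes transform of a probability measure, so $\operatorname{Im}\zeta\ge\eta$.

**Lemma 1.** For $g^2\le\eta\le1/2$ and $t\ge0$,
$$\int_0^\infty|G|^2e^{-g^2t}dt\le2,\tag{A4}$$
$$\int_0^\infty t^2|G|^2e^{-2\eta t}dt\lesssim\log\frac1\eta+N^{\delta-2}\eta^{-4},\tag{A5}$$
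$$\big||G_a(t)|^2-e^{-\gamma(\epsilon_a)g^2t}\big|\lesssim e^{4g^2t}\varepsilon,\qquad\varepsilon:=g^2\log\frac1g+N^{-\delta}.\tag{A6}$$

*Proof.* On the line $\eta=g^2/2$ we have $|\hat G|\le2$. Analyticity gives $\int\hat G^2dE=0$, so
$$\int|\hat G|^2dE=2\int(\operatorname{Im}\hat G)^2dE\le4\pi.$$
Plancherel's theorem gives (A4).

For $\eta\ge g^2$ it follows that $|\hat S|\le2$ and $|\hat S'|\le\operatorname{Im}\hat S/\eta\le2/\eta$. Thus $|d\zeta/dz|\le3$. Also, every point of the segment $[z,\zeta]$ is at distance at least $|x-z|/3$ from each real $x$. Combining (A1) with $|m_0'(z)|^2\le|z^2-4|^{-1}$ yields, in $L^2(dE)$,
$$\|\hat G'\|^2\lesssim\log\frac1\eta+N^{\delta-2}\eta^{-4},\qquad\|\hat G-m_0\|\lesssim g^2\sqrt{\log\frac1\eta}+\frac{N^{\delta/2-1}}\eta.$$
The first bound is (A5), by Plancherel.

Let $G_0(t)=\int\rho(\epsilon)e^{-i\epsilon t}d\epsilon$, which is real and $O((1+t)^{-3/2})$. The transform $\Sigma$ of $G_0^3$ is Lipschitz on the closed upper half plane. It satisfies $|\Sigma|\le\int_0^\infty G_0^2\,dt<1$ and $2\operatorname{Im}\Sigma(\epsilon)=\gamma(\epsilon)$.

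Take $\eta=4g^2$. The second $L^2$ bound, (A4) and Cauchy–Schwarz give $|\hat S-\Sigma|\lesssim\varepsilon$ on this line. Hence
$$\Big|\hat G_a(z)-\frac1{\epsilon_a-z-g^2\Sigma(\epsilon_a)}\Big|\lesssim g^2\,\frac{\min(1,|z-\epsilon_a|)+\varepsilon}{|z-\epsilon_a|^2}.$$
The right side has integral $\lesssim\varepsilon$ over $E$. Laplace inversion gives (A6). ∎

Next we bound tree growth. Let $\|\psi\|_k=\|(\mathcal N+1)^{k/2}\psi\|$. On pairs of trees, $L$ and $\mathcal N$ act as sums.

**Lemma 2.** Fix $k\ge1$ and put $\beta=4\cdot3^{k+1}g^2$. Then $\|\psi_{a,s}(t)\|_k\le\sqrt2\,e^{\beta t}$. For $\eta\ge4\beta$,
$$\big\|(L-z)^{-1}\,\Omega_{a,+}\otimes\Omega_{b,-}\big\|_k\lesssim|z-\epsilon_a+\epsilon_b|^{-1}.\tag{A7}$$

*Proof.* The bounded weight $w(n)=\min(n+1,M)^k$ satisfies
$$w(n_1+n_2+n_3+1)\le3^k\sum_jw(n_j).$$
Apply this operator inequality to the integral in (A2). In each of the three resulting terms, two factors of $\Theta$ carry no weight. Their overlaps at times $v,v'$ have modulus $|G(v-v')|^2$.

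Let $A=\sup_{a,s,t}e^{-2\beta t}\|w^{1/2}\psi_{a,s}(t)\|^2$, which is finite. By (A4),
$$\|w^{1/2}\psi_a(t)\|^2\le1+3^{k+1}g^2A\int_0^t\!\!\int_0^t|G(v-v')|^2e^{\beta(v+v')}\,dv\,dv'\le1+\frac A2e^{2\beta t}.$$
So $A\le2$, and we may let $M\to\infty$.

Now put $\psi=\psi_{a,+}\otimes\psi_{b,-}$ and $\omega=\epsilon_a-\epsilon_b$. Then
$$(z-\omega)\hat\psi=-\psi(0)+[(i\partial_t-\omega)\psi]^\wedge.$$
By (A3), each root contributes a memory term and a source term to the last transform. By the growth bound and (A4), the memory term has weighted norm $\lesssim g^2/(\eta-2\beta)\lesssim1$.

For the source term $g\,\Theta\otimes\psi_{b,-}$, distribute the weight over its four factors. At least two factors of $\Theta$ again remain unweighted. The squared weighted norm of its transform is therefore at most a constant times
$$g^2\iint|G(v-v')|^2e^{-(\eta-\beta)(v+v')}\,dv\,dv'\lesssim\frac{g^2}{\eta-\beta}\lesssim1 .$$
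The other root is treated in the same way. ∎

## Appendix B: Embedding trees into operators

*Operator space.* We regard number-conserving operators as functions of $\xi$, with norm $\|X\|^2=\mathbb E_\xi\langle X^\dagger X\rangle$. On this space $\mathcal L=[H,\cdot]=\mathcal L_0+g\mathcal L_1$ is self-adjoint. Let $\|X\|_F$ be the corresponding norm with the normalized trace over the full Fock space.

Put $c_e^+=\sqrt2c_e^\dagger$ and $c_e^-=\sqrt2c_e$. A *string* is a product over orbitals of factors from $\{1,c_e^+,c_e^-,2\tilde n_e\}$. Its support is the set of orbitals with a nontrivial factor. Strings times normalized Hermite monomials in the independent couplings form an $F$-orthonormal basis of eigenvectors of $\mathcal L_0$. We call the Hermite degree the level. Different Hermite monomials are orthogonal in both norms.

**Lemma 3.** If each string in $X$ has support of size at most $d$, then $\|X\|\lesssim(d+1)\|X\|_F$.

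*Proof.* Fix $\xi$. The normalized trace $Q(m)$ of $X^\dagger X$ in the $m$-particle sector is a polynomial in $m$ of degree less than $\ell=2d+1$. It is nonnegative at $m=0,\dots,N$, and its binomial average is the full normalized trace.

Let $Q_*$ be the maximum of $|Q|$ on the interval $|m-N/2|\le\sqrt N$. Markov's polynomial inequality gives $|Q'|\le\ell^2Q_*/\sqrt N$ there. If $4\ell^2\le\sqrt N$, then $Q\ge Q_*/2$ at no fewer than $\sqrt N/4\ell^2$ integers of this interval. Each has binomial weight $\gtrsim N^{-1/2}$, so the average is $\gtrsim Q(N/2)/\ell^2$. If $4\ell^2>\sqrt N$, the single term $m=N/2$ gives the same bound. ∎

We call an operator $O(r)$ if it shifts levels by a bounded amount and its norm on level $n$ is at most $r\,{\rm poly}(n)$. Here ${\rm poly}$ denotes a polynomial independent of $N$ and $g$. Every level-$n$ vector below has string supports of size $\lesssim n+1$. By Lemma 3, it suffices to prove such estimates in the $F$-norm. We use the following consequence of Cauchy–Schwarz: a matrix with at most $\nu$ nonzero entries per row satisfies
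$$\|X\|^2\le\nu\,\max_j\sum_i|X_{ij}|^2.\tag{B1}$$

Write $V=\sigma\sum_I\xi_IV_I$ with $\sigma^2=8/N^3$ and independent standard Gaussians $\xi_I$. The index $I$ is an unordered pair of orbital pairs. Each $V_I$ is Hermitian and even, with norm at most $2$. Splitting multiplication by $\xi_I$ into Hermite raising and lowering parts gives $\mathcal L_1=\mathcal A+\mathcal A^*$, where the adjoint is the same in both norms.

The commutator with $V_I$ vanishes unless $I$ meets the support of the string, and it changes only the orbitals of $I$. On level $n$, a row of $\mathcal A$ therefore has $\lesssim n+1$ nonzero entries, each $\lesssim\sigma\sqrt{n+1}$. A column has $\lesssim(n+1)N^3$ entries. By (B1) and taking adjoints, $\mathcal L_1=O(1)$ on the vectors considered.

*The embedding.* Fix orbitals $a,b$.

- If $a=b$, use pairs of trees with roots $(a,+),(a,-)$, and let $x$ be the bare pair.
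- If $a\ne b$, use the direct sum of the pair spaces with roots $(a,+),(b,-)$ and $(b,+),(a,-)$. Let $x$ be the normalized sum of the two bare pairs.

We restrict to vectors invariant under exchanging the last two children of any vertex, together with their subtrees. The generator $L$ preserves this subspace.

Call a pair of trees *good* if the orbitals on its edges are all distinct, apart from a possible equality at the two roots. Let $\Pi$ project on good pairs. For a good pair $\theta$, define $M_\theta$ by starting from the product of its root operators, such as $c_a^+c_b^-$, and substituting at each vertex
$$c_e^s\ \longrightarrow\ \xi_{ee_1,e_2e_3}\,c_{e_1}^{-s}c_{e_2}^sc_{e_3}^s.\tag{B2}$$
For the bare pair with $a=b$, use $2\tilde n_a$. Direct computation shows that $[V,c_e^s]$ equals $(2N^3)^{-1/2}$ times the sum of (B2) over $e_1,e_2,e_3$, apart from couplings with a repeated orbital.

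The monomial $M_\theta$ is invariant under the $2^n$ exchanges of a level-$n$ pair. Otherwise, different good pairs give orthogonal monomials in both norms. Indeed, the couplings and root orbitals determine the trees up to exchanges and the assignment of the root signs. Changing that assignment reverses the occupation changes produced by the string.

Each monomial has $F$-norm $1$. Its string has $n+1$ creation and $n+1$ annihilation operators on distinct orbitals. Counting half-filled configurations gives
$$\|M_\theta\|^2=q_n=\prod_{j=0}^n\frac{N-2j}{N-2j-1}.$$
The exception is the bare diagonal pair, for which $q_0=1$. We also set $q_n=1$ when no good pair exists. Good pairs have $3n<N$, so $q_n\ge1$ and $q_n-1\lesssim(n+1)/N$ for all $n$.

Define $U_0\theta=2^{-n/2}M_\theta$ for good pairs and $U_0\theta=0$ otherwise. Put $U=U_0\,q_{\mathcal N}^{-1/2}$. Then
$$U^*U=\Pi,\qquad\mathcal L_0U=UL_0.$$

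*Error terms.* For an operator $\mathcal E$, let $\mathcal E[f]$ multiply each matrix element by $f(\omega)$, where $\omega$ is the change in free energy eigenvalue. Put
$$[f]^2=\sup_{E,\pm}\frac1N\sum_e|f(E\pm\epsilon_e)|^2 .$$

**Lemma 4.** We have $U^*\mathcal L_1U=\Pi L_1\Pi+O(1/N)$. For both choices $(\Lambda_1,W)=(\mathcal L_1,U)$ and $(L_1,\Pi)$,
$$\Lambda_1W-WL_1=\mathcal E+\mathcal F,\qquad\mathcal E[f]=O(N^{-1/2}[f]).$$
Here $\mathcal F=O(1/N)$ if $a\ne b$, and $\mathcal F=O(N^{-1/2})$ if $a=b$.

*Proof. Raising terms.* Call an orbital fresh if it does not occur in the input pair. By the Leibniz rule and (B2), the terms of $\mathcal AU_0$ with three distinct fresh orbitals equal $U_0B$. Thus
$$\mathcal D_+=\mathcal AU_0-U_0B$$
involves only couplings that meet the input and have at most two fresh orbitals. The same holds for the tree operator $D=(1-\Pi)B\Pi$.

There are at most ${\rm poly}(n)N$ such terms with at most one fresh orbital. If there are two, they fill at most three slots, so one of them occurs exactly once. Its energy then enters $\omega$ with coefficient $\pm1$. Using also $\sup|f|^2\le N[f]^2$, the sum of $|f(\omega)|^2$ over all these terms is at most ${\rm poly}(n)N^2[f]^2$. By (B1),
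$$\mathcal D_+[f],\ D[f],\ D^*[f]=O(N^{-1/2}[f]).$$

The couplings in an output of $\mathcal D_+$ involve too few orbitals to be those of a good pair. These outputs are therefore orthogonal to all good monomials, in both norms. Hence
$$U^*\mathcal AU=q_{\mathcal N}^{1/2}\,\Pi B\Pi\,q_{\mathcal N}^{-1/2}.$$
Adding the adjoint proves the first claim. For the choice $(L_1,\Pi)$ we have $[L_1,\Pi]=D-D^*$, which proves the second claim with $\mathcal F=0$.

*Lowering terms.* Take $F$-adjoints in the preceding orthogonality statement. This shows that $U_0B^*\Pi$ is exactly the component of $\mathcal A^*U_0$ along good monomials. It remains to bound the rest,
$$\mathcal D_-=\mathcal A^*U_0-U_0B^*\Pi .$$

Each term removes a coupling $I$ from $M_\theta$ and commutes the string with $V_I$. Expand both in Majorana operators. The operator $V_I$ has one on each of its four orbitals, and the string has one on each leaf. Two such products commute unless they share an odd number of Majoranas. An orbital leaves the support exactly when its Majorana is shared.

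If all three children of $I$ leave the support, number conservation forces the output to be the pruned good monomial. That term is not part of $\mathcal D_-$. For $a\ne b$, the parent orbital of $I$ is not a leaf, so in $\mathcal D_-$ exactly one child leaves. For $a=b$, at most two leave.

Every other orbital of $I$ is a root or still appears in the output. Thus $\mathcal D_-$ has at most ${\rm poly}(n)N^h$ entries per row, with $h=1$ for $a\neq b$ and $h=2$ for $a=b$. A column has $\lesssim n$ entries, each $\lesssim\sigma$. By (B1), $\mathcal D_-=O(N^{(h-3)/2})$.

Finally, $\mathcal L_1U_0-U_0L_1=\mathcal D_++\mathcal D_--U_0D^*$. The lemma follows with
$$\mathcal E=(\mathcal D_+-U_0D^*)q_{\mathcal N}^{-1/2},\qquad\mathcal F=\mathcal D_-q_{\mathcal N}^{-1/2}+U_0[L_1,q_{\mathcal N}^{-1/2}].\qquad∎$$

## Appendix C: Proofs of the theorems

Choose a fixed $k$ large enough to absorb the polynomial factors of Appendix B. Write $4\beta=K_0g^2$ in Lemma 2. Define
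$$\Delta_{ab}(t)=\langle Ux,e^{-i\mathcal Lt}Ux\rangle-\langle x,e^{-iLt}x\rangle,\qquad p_{ab}=\sum_\pm|z\pm(\epsilon_a-\epsilon_b)|^{-1}.$$

**Lemma 5.** For $K_0g^2\le\eta\le1/2$ and $a\ne b$,
$$|\hat\Delta_{aa}(z)|\lesssim\frac1{N|z|^2},\qquad|\hat\Delta_{ab}(z)|\lesssim\frac{\sqrt g}N\Big(p_{ab}^2+\frac{g\,p_{ab}}\eta\Big).$$

*Proof.* Put $\psi=(L-z)^{-1}x$ and $\psi'=(L-\bar z)^{-1}x$. Since $L$ is real, $\psi'$ is the complex conjugate of $\psi$. By (A7), both have weighted norm $\lesssim p_{ab}$.

Let $(\Lambda,W)$ be either $(\mathcal L,U)$ or $(L,\Pi)$, and write $\Lambda=\Lambda_0+g\Lambda_1$ and $R=(\Lambda-z)^{-1}$. The residual of the trial vector $W\psi$ is
$$r=(\Lambda-z)W\psi-Wx=g(\mathcal E+\mathcal F)\psi.$$
Define $r'$ in the same way from $\psi'$ and $\bar z$. Substituting $RWx=W\psi-Rr$ and its analogue at $\bar z$ gives the standard variational identity
$$\langle Wx,RWx\rangle=\langle x,\Pi\psi\rangle+\langle\psi',\Pi x\rangle-\langle W\psi',(\Lambda-z)W\psi\rangle+\langle r',Rr\rangle.$$
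By Lemma 4, the first three terms agree for the two choices up to an error $\lesssim g\,p_{ab}^2/N$. Also $\|r\|,\|r'\|\lesssim gN^{-1/2}p_{ab}$. For $a=b$, the bound $\|R\|\le1/\eta\le g^{-2}$ now proves the claim.

For $a\ne b$ we remove the nonresonant part of $r$ by a Schrieffer–Wolff step. Let
$$f_1=\mathbf 1_{|\omega|\le g},\qquad f_2=\frac{1-f_1}\omega,\qquad\Xi=\mathcal E[f_2].$$
The bound $\operatorname{Im}m_N(E+ig)\le2$ gives $[f_1]^2\lesssim g$ and $[f_2]^2\lesssim1/g$. Since $\mathcal E=\mathcal E[f_1]+\Lambda_0\Xi-\Xi L_0$,
$$r=g(\mathcal E[f_1]+\mathcal F)\psi+g(\Lambda-z)\Xi\psi-g\Xi x-g^2(\Lambda_1\Xi-\Xi L_1)\psi .$$
Apply $R$, and use Lemma 4, $g\ge1/N$ and $\eta\ge g^2$. We obtain
$$\|Rr\|\lesssim\frac{g^{3/2}p_{ab}}{\eta\sqrt N}+\sqrt{\frac gN}\Big(p_{ab}+\frac1\eta\Big)\lesssim\frac{p_{ab}+g/\eta}{\sqrt{gN}}.$$
Multiplying by the bound on $\|r'\|$ finishes the proof. ∎

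*Proof of Theorem 1.* For $a=b$ we have $Ux=2\tilde n_a$, so $\Delta_{aa}=C_a-|G_a|^2$. Laplace inversion at $\eta=K_0g^2$ gives
$$\big|C_a(t)-|G_a(t)|^2\big|\lesssim\frac{e^{K_0g^2t}}{Ng^2}\le e^{K_0g^2t}N^{-2\delta}.$$
Combine this with (A6). ∎

*Proof of Theorem 2.* Irregular spectra contribute $O(1/N)$ to $4NC$, so we condition on a regular one.

For $a\ne b$ we have $Ux=\sqrt{2/q_0}\,x_{ab}$ with $q_0=N/(N-1)$, and the tree correlator is $\operatorname{Re}G_a\bar G_b$. Thus (3) becomes
$$4NC=\frac1{N+2}\Big[2\sum_aC_a-q_0\sum_a|G_a|^2+q_0N^2|G|^2+2q_0\sum_{a<b}\Delta_{ab}\Big].\tag{C1}$$

By Theorem 1, (A6) and regularity, the first two terms contribute $\Phi(g^2t)$, with an error $\lesssim e^{Kg^2t}\varepsilon$. Note that $\varepsilon\lesssim\sqrt g+N^{-\delta}$.

For the other two terms take $\eta=\max(K_0g^2,1/T)$, so that $1\le\eta T\le1+K_0g^2T$. Since $\chi$ is supported away from zero, (A5) gives
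$$N\int|\chi(v)|\,|G(Tv)|^2dv\lesssim e^{Kg^2T}\,\frac N{T^3}\big(\log N+N^{\delta-2}\eta^{-4}\big)\lesssim e^{Kg^2T}\Big(\frac{N\log N}{T^3}+N^{-\delta}\Big).$$
The last step uses $T^{-3}\eta^{-4}\le g^{-2}\le N^{1-2\delta}$.

Finally, $\operatorname{Im}m_N\le2$ implies $N^{-2}\sum_{a<b}p_{ab}^2\lesssim1/\eta$. Lemma 5, Cauchy–Schwarz and $g\le\sqrt\eta$ then give
$$\frac1N\sum_{a<b}|\hat\Delta_{ab}(E+i\eta)|\lesssim\frac{\sqrt g}\eta$$
uniformly in $E$. Because $\chi$ is smooth, the function $E\mapsto\int\chi(v)e^{\eta Tv-iETv}dv$ has $L^1$ norm $\lesssim e^{Kg^2T}/T$. By Laplace inversion, the last term of (C1), tested against $\chi$, is at most a constant times
$$e^{Kg^2T}\,\frac{\sqrt g}{\eta T}\le e^{Kg^2T}\sqrt g.\qquad∎$$
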